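\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bq}{\mathbf q}
\newcommand{\cH}{\mathcal H}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Invariant random tessellations]{Invariant Random Tessellations for Hamilton--Jacobi Equations in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ouaki and Rezakhanlou attached a random planar Laguerre tessellation to each positive solution of a kinetic equation, and proved that its horizontal sections are Markov jump processes. We treat all dimensions. To each solution of the kinetic system on a convex subset of $\R^d$ we attach an explicit measure of total mass one on tessellations. These measures are consistent, and are Markov along all increasing paths. They are positive on thin tubes, and for a large class of kernels on all of $\R^d$. We obtain in this way a family of probability measures that is invariant under $u_t=H(u_x)$ for every convex $H$, and we show that no other law evolves according to the kinetic equations for all such $H$. By gluing tubes we realize every uniformly positive kernel on convex sets that are thin in $d-2$ directions. This condition is empty in the plane, and is of the optimal order when $d\ge3$. In particular, the three-dimensional extension conjectured by Ouaki and Rezakhanlou does not hold without a further hypothesis. We also disprove their conjecture that their planar measures are invariant.
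\end{abstract}
\maketitle

\section{Introduction}

Suppose that the Hamilton--Jacobi equation
\begin{equation}\label{hj}
u_t=H(u_x),\qquad u(x,0)=g(x),\qquad x\in\R^d,
\end{equation}
is started from a random function $g$, and that $H$ is convex. When $d=1$ the law of the solution can be followed exactly. If $g'$ is an increasing Markov jump process, then so is $u_x(\cdot,t)$, and the jump rates obey a kinetic equation [MS], [KR1].

Ouaki and Rezakhanlou [OR] began the search for an analogue in higher dimensions. From a solution $f$ of the kinetic equation in a rectangle they built a random piecewise linear convex function. Their main result says that its gradient is Markov on horizontal lines, with the rates prescribed by $f$. They conjectured that the construction extends to $d=3$, and that a subfamily of their planar measures is preserved by \eqref{hj}.

In this article we construct a consistent invariant family in every dimension, by a different recipe, and we show that the recipe is forced. We also find, up to a constant, how thin a domain must be for all uniformly positive kernels to come from random tessellations. Both conjectures turn out to be false as stated.

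\subsection{Hamilton--Jacobi semigroup}
Throughout, $\La,\La'$ and $B$ are nonempty compact convex subsets of $\R^d$, possibly with empty interior.

\begin{definition}
Let $\cH(\La)$ be the set of convex functions $h:\R^d\to\R$ all of whose subgradients lie in $\La$. It is a convex set, and it contains $h_x(\rho):=x\cdot\rho$ for each $x\in\La$. We identify $x$ with $h_x$.
\end{definition}

By the mean value theorem, for $h\in\cH(\La)$ and $\rho,\rho'\in\R^d$,
\begin{equation}\label{mvt}
h(\rho')-h(\rho)=x\cdot(\rho'-\rho)\quad\text{for some }x\in\La.
\end{equation}
Our slopes will lie in a bounded set, so there is no loss in assuming that $H\in\cH(B)$ for some $B$. If $g(x)=\max_i(x\cdot\rho^i-a_i)$, the Hopf--Lax formula reads
\begin{equation}\label{hopf}
u(x,t)=\max_{b\in B}\big(g(x+tb)-tH^*(b)\big)=\max_i\big(x\cdot\rho^i+tH(\rho^i)-a_i\big).
\end{equation}
Thus $u(x,t)$ depends only on the restriction of $g$ to $x+tB$.

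\subsection{Tessellations}
Fix a probability measure $\beta$ on a compact set $S\subset\R^d$ of \emph{marks}. Fix also a transitive Borel relation $\prec$ on $S$ such that $\rho\prec\rho'$ implies $\rho_1<\rho_1'$, and a constant $V\in[1,\infty]$ such that
\[
\rho\prec\rho'\implies|\rho'-\rho|\le V(\rho_1'-\rho_1).
\]
In [OR], $d=2$ and the kernel is supported on the pairs for which $\rho'-\rho$ lies in a cone around $e_1$. This is a relation of the above type, with $V<\infty$.

\begin{definition}
\textbf{(i)} A \emph{chain} is a sequence $\bq=((\rho^0,a_0),\dots,(\rho^n,a_n))$, $n\ge0$, with $\rho^0\prec\dots\prec\rho^n$ and with real \emph{heights} $a_i$ given up to a common additive constant. On the space $\Omega$ of chains we use the measure
\[
d\bq=\prod_{i=0}^n\beta(d\rho^i)\prod_{i=1}^nd(a_i-a_{i-1}),
\]
and we set $g_\bq(x)=\max_i(x\cdot\rho^i-a_i)$.

\noindent\textbf{(ii)} A member of $\bq$ is \emph{visible} on a compact set $\Gamma\ne\emptyset$ if it is the only maximizer at some $x\in\Gamma$. Let $R_\Gamma\bq$ be the chain of visible members, and $\Omega(\Gamma)$ the set of chains all of whose members are visible.
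\end{definition}

When $\La$ has nonempty interior, an element of $\Omega(\La)$ is the same thing as a finite Laguerre tessellation of $\La$ with totally ordered marks. The cells are the regions on which $\nabla g_\bq$ is constant, and $R_{\La'}$ is restriction to $\La'$.

\subsection{Gibbsian measures}
Kernels are understood to vanish unless $\rho\prec\rho'$. We call a kernel $f$ \emph{bounded} if $|\rho'-\rho|\,|f|$ is bounded. All differential equations are meant in integrated form, along every segment having the relevant direction, with Borel integrands. No other regularity is assumed.

\begin{definition}
A \emph{kinetic pair} on $\La$ consists of a bounded Borel kernel $f(x,\rho,\rho')\ge0$ and a bounded Borel function $\ell(x,\rho)\ge0$ with $\int\ell(x,\cdot)\,d\beta=1$, such that
\begin{align}
v\cdot\nabla f(\rho,\rho')={}&-\int v\cdot(\sigma-\rho)f(\rho,\sigma)f(\sigma,\rho')\,\beta(d\sigma)\label{kin}\\
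&-v\cdot\big(A(\rho')-A(\rho)\big)f(\rho,\rho')\qquad\text{for }v\perp\rho'-\rho,\nonumber\\
\nabla\ell(\rho)={}&\int(\rho-\sigma)\ell(\sigma)f(\sigma,\rho)\,\beta(d\sigma)-A(\rho)\ell(\rho).\label{fwd}
\end{align}
Here $\nabla=\nabla_x$ and $A(x,\rho)=\int(\sigma-\rho)f(x,\rho,\sigma)\,\beta(d\sigma)$.
\end{definition}

The jump rate in the direction $e_i$ will be $f^i=(\rho_i'-\rho_i)f$. Written for the $f^i$, \eqref{kin} is the kinetic equation (1.12) of [OR] when $d=2$, and their system (1.21) when $d=3$. Equation \eqref{fwd} collects the forward equations.

We will see in Lemma \ref{gauge} that $A(\cdot,\rho)$ is a gradient. Fix $x^0\in\La$ and put
\begin{equation}\label{gaugedef}
\phi(x,\rho)=\exp\Big(-\int_{x^0}^xA(y,\rho)\cdot dy\Big),\qquad
\psi=\frac\ell\phi,\qquad F(\rho,\rho')=f(\rho,\rho')\frac{\phi(\rho)}{\phi(\rho')}.
\end{equation}
Write $D_k$ for the derivative with respect to $h$ in the direction of the function $k$. On the set $\{h_x:x\in\La\}$, equations \eqref{kin} and \eqref{fwd} become
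\begin{equation}\label{hier}
\begin{aligned}
D_kF(\rho,\rho')&=-\int\big(k(\sigma)-k(\rho)\big)F(\rho,\sigma)F(\sigma,\rho')\,\beta(d\sigma)\quad\text{if }k(\rho)=k(\rho'),\\
D_k\psi(\rho)&=-\int\big(k(\sigma)-k(\rho)\big)\psi(\sigma)F(\sigma,\rho)\,\beta(d\sigma),\\
D_k\phi(\rho)&=-\int\big(k(\sigma)-k(\rho)\big)F(\rho,\sigma)\phi(\sigma)\,\beta(d\sigma).
\end{aligned}
\end{equation}
This system makes sense on any convex set of functions $h$. On the functions $h_x+tH$ it is the kinetic system in the variables $(x,t)$, for the marks $(\rho,H(\rho))$. The next result therefore solves the kinetic evolution for all convex Hamiltonians at once.

\begin{proposition}\label{ext}
For every kinetic pair on $\La$, the triple \eqref{gaugedef} has a unique extension to a bounded solution $(F,\psi,\phi)$ of \eqref{hier} on $\cH(\La)$. If $|\rho'-\rho|f\le M$, $\ell\le M$ and $\operatorname{diam}\La\le L$, then $|\rho'-\rho||F|$, $|\psi|$ and $|\phi|$ are bounded by a constant $N=N(M,L)$.
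\end{proposition}

The Legendre transform of a tessellation of $\La$ is itself a member of $\cH(\La)$. We obtain the weight of a tessellation by using this transform as the Hamiltonian.

\begin{definition}
\textbf{(i)} For $\bq\in\Omega(\La)$ let $g^*(\sigma)=\max_{x\in\La}(x\cdot\sigma-g_\bq(x))$. Define a signed measure on $\Omega(\La)$ by
\begin{equation}\label{nu}
\nu^{f,\ell,\La}(d\bq)=\psi(g^*,\rho^0)\prod_{i=1}^nF(g^*,\rho^{i-1},\rho^i)\ \phi(g^*,\rho^n)\ d\bq.
\end{equation}
\textbf{(ii)} The pair $(f,\ell)$ is \emph{admissible} on $\La$ if $F\ge0$, $\psi\ge0$ and $\inf\phi>0$ on $\cH(\La)$.
\end{definition}

A change of $x^0$ multiplies $\phi$, $\psi$ and $F$ by $c(\rho)$, $1/c(\rho)$ and $c(\rho)/c(\rho')$, for a function $c$ with bounded logarithm. Such a change affects neither \eqref{nu} nor admissibility.

\subsection{Consistency}
A polygonal path $x:[0,1]\to\La$ is \emph{increasing} if $\dot x\cdot(\rho'-\rho)\ge0$ whenever $\rho\prec\rho'$. Segments in the direction $e_1$ are always increasing. Our first main result gives the conclusions of Theorems 1.1 and 1.2 of [OR] for the measures \eqref{nu}, in every dimension.

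\begin{theorem}\label{main}
Let $d\ge1$ and let $(f,\ell)$ be a kinetic pair on $\La$.

\noindent{\bf(i)} $\nu^{f,\ell,\La}$ has finite total variation and total mass one. In particular, it is a probability measure if $(f,\ell)$ is admissible.

\noindent{\bf(ii)} If $\La'\subset\La$, then $R_{\La'}$ maps $\nu^{f,\ell,\La}$ to $\nu^{f,\ell,\La'}$.

\noindent{\bf(iii)} Along every increasing path, the mark at $x(s)$ has under $\nu^{f,\ell,\La}$ the law of the Markov jump process with marginals $\ell(x(s),\rho)\beta(d\rho)$ and jump rates
\[
\dot x(s)\cdot(\rho'-\rho)\,f(x(s),\rho,\rho')\,\beta(d\rho').
\]
\end{theorem}

We next address positivity. Let $r_j(\La)$ be the diameter of the projection of $\La$ on the last $d-j$ coordinates. So $r_0$ is the diameter, and $r_d=0$.

When $\La$ has nonempty interior, a \emph{realization} of $(f,\ell)$ is any random piecewise linear convex function on $\La$, with finitely many slopes, all in $S$, that has the following property. On each chord that is parallel to $e_1$ and meets the interior of $\La$, its gradient is the Markov process with marginals $\ell$ and rates $f^1$.

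\begin{theorem}\label{pos}
For all $M,L>0$ there is $c=c(M,L)>0$ with the following property. Let $(f,\ell)$ be a kinetic pair on a set $\La\subset\R^d$ of diameter at most $L$. Assume that, for some $\delta>0$,
\begin{equation}\label{bounds}
\delta\le|\rho'-\rho|f\le M\quad\text{for }\rho\prec\rho',\qquad\delta\le\ell\le M.
\end{equation}
{\bf(i)} If $r_0(\La)\le c\delta$, or if $V<\infty$ and $Vr_1(\La)\le c\delta$, then $(f,\ell)$ is admissible.

\noindent{\bf(ii)} If $d\ge2$, $V<\infty$, $\La$ has nonempty interior and $Vr_2(\La)\le c\delta/2$, then $(f,\ell)$ has a realization.
\end{theorem}

For $d=2$ we have $r_2=0$, so (ii) contains the existence of a realization proved in [OR, Theorem 1.1]. It holds for all convex domains, and without their $C^1$ hypothesis. For $d\ge3$ the restriction on the size of $\La$ cannot be removed by any construction, and the order $\delta$ is the correct one.

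\begin{theorem}\label{no}
Let $d\ge3$. For every small $\delta>0$ there is a smooth kinetic pair on $[-\delta,\delta]^d$ that satisfies \eqref{bounds} with $M=15$ and has no realization. It has five marks, ordered by the cone $\{m:0<|m|\le2m_1\}$.
\end{theorem}

Hence the kinetic system alone does not produce a random tessellation in dimension three, contrary to the conjecture in Section 1.6 of [OR].

\subsection{The invariance of the admissible family}

\begin{theorem}\label{inv}
Let $(f,\ell)$ be a kinetic pair on $\La$.

\noindent{\bf(i)} Assume that $(f,\ell)$ is admissible. Let $H\in\cH(B)$, $t\ge0$ and $\La'+tB\subset\La$. Evaluating the right-hand sides at $h_x+tH$, put
\begin{equation}\label{ft}
f_t(x,\rho,\rho')=F(\rho,\rho')\frac{\phi(\rho')}{\phi(\rho)},\qquad\ell_t(x,\rho)=\psi(\rho)\phi(\rho).
\end{equation}
Then $(f_t,\ell_t)$ is an admissible kinetic pair on $\La'$. As a function of $(x,t)$ it solves \eqref{kin} and \eqref{fwd} for the marks $(\rho,H(\rho))$. If $g$ has law $\nu^{f,\ell,\La}$, then the restriction of $u(\cdot,t)$ to $\La'$ has law $\nu^{f_t,\ell_t,\La'}$.

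\noindent{\bf(ii)} Assume that $\La$ has nonempty interior. Consider random piecewise linear convex functions $g$ on $\La$, with finitely many slopes, all in $S$, such that
\begin{equation}\label{onept}
u_x(x,t)\text{ exists almost surely and has law }(\psi\phi)(h_x+tH,\rho)\,\beta(d\rho)
\end{equation}
for all $B$, $H\in\cH(B)$, $t\geq0$ and $x$ with $x+tB\subset\La$. Such a $g$ exists if and only if the density in \eqref{nu} is nonnegative almost everywhere. Its law, up to additive constants, is then $\nu^{f,\ell,\La}$.
\end{theorem}

\begin{example}\label{ex}
\textbf{(i)} In Section 2 we attach a solution of \eqref{hier}, defined for all $h$, to a weight $w(\rho,\rho',s)$. Every nonnegative weight gives a pair on the whole of $\R^d$ that is admissible on each $\La$. For these pairs Theorem \ref{inv}(i) holds in the whole space, for all times and all convex $H$. The choice $w=|\rho'-\rho|^{-1}\exp(-s^2/|\rho'-\rho|^2)$ gives $f>0$ for all $x$ and all $\rho\prec\rho'$.

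\noindent\textbf{(ii)} Take an admissible pair on $\La\times[0,T]\subset\R^{d+1}$ whose marks lie on the graph of a convex $H$. By \eqref{hopf}, a sample of \eqref{nu} solves \eqref{hj}. By Theorem \ref{main}(ii), each of its time slices has a law of the form \eqref{nu} on the fixed domain $\La$.
\end{example}

The planar measures of [OR], which we denote by $\mu^f$, are generated by edges that coagulate and fragment as $x_2$ increases. Their Conjecture 1.1 concerns marks on the graph of an increasing function $K$, and a convex $H$ that increases in both variables. It predicts that, with suitable boundary data, \eqref{hj} carries $\mu^f$ to $\mu^{\Theta_tf}$. Here $\Theta_tf$ solves the kinetic equation in $(x_1,t)$ for each fixed $x_2$.

\begin{theorem}\label{conj}
Let $K(m)=(m+m^3)/2$ and $H(\rho)=e^{12\rho_1}+e^{12\rho_2}$. Let the marks be $(m,K(m))$, $|m|\le1$, with reference measure $dm$. On $\La=[-1,1]\times[0,T]$, with $T$ small, let $f$ be the solution of \eqref{kin} that is independent of $x_1$ and has $f^1=1$ for $x_2=0$, $\rho_1<\rho_1'$. Let $\nabla g$ have law $\mu^f$, with a uniform mark at $(-1,0)$. Then for all small $t>0$ the law of $u_x(\cdot,t)$ is not $\mu^{\Theta_tf}$. This holds for any boundary data, and any law of the corner mark in $\mu^{\Theta_tf}$.
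\end{theorem}

\begin{remark}
In the plane, \eqref{nu} is in general different from $\mu^f$; see Remark \ref{diff}. We call it Gibbsian because of its product density, and we do not assert a spatial Markov property. The realizations in Theorem \ref{pos}(ii) are glued from several measures \eqref{nu}. We do not claim that they are consistent or invariant.
\end{remark}

\subsection{Bibliography and the outline of the paper}
The one-dimensional theory starts from the exact solutions of Groeneboom [Gr] and Bertoin [Be]. Menon and Srinivasan [MS] found the kinetic equation, and it was justified by Kaspar and Rezakhanlou [KR1], [KR2]. Hamiltonians that depend on $(x,t)$ are treated in [R]. These papers contain results of the type of Theorem \ref{inv}(i) for $d=1$. For $d\ge2$ the closest work is [OR], to which the kinetic system, the consistency problem and the invariance problem are due. We know of no later work that settles the conjectures made there.

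Several of our tools have precedents. Menon [M] recognized the one-dimensional kinetic equation with finitely many states as an $N$-wave system. He solved it by inverse scattering and obtained a hierarchy of flows. Our series \eqref{series} is a Neumann series of the kind used in the dressing method of Zakharov and Shabat [ZS]. The substitution \eqref{gaugedef} is a Doob transform; it is visible in the formulas of [Gr], and such transforms are used in [R]. Splitting a Markov process at a maximizer is the mechanism behind [Gr], [Be] and [MS]. The proof of Theorem \ref{inv}(ii) uses the Williams--Daly--Zachary identity of discrete choice theory; see [Mc].

Section 2 constructs a measure on chains and computes its visible part. Theorems \ref{main} and \ref{inv} are proved in Section 3, and Theorem \ref{pos} in Section 4. Section 5 contains the two counterexamples. The Appendix, which uses only Section 2, shows that every kinetic pair comes from a measure on chains.

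\section{Construction of the Random Chain}

\begin{notation}
\textbf{(i)} Let $\beta_n(\rho,\rho')=\beta^{\otimes n}\{\rho\prec\sigma^1\prec\dots\prec\sigma^n\prec\rho'\}$, with $\beta_0=1$ for $\rho\prec\rho'$. By symmetry, $\beta_n\le1/n!$.

\noindent\textbf{(ii)} A \emph{weight} is a real Borel function $w(\rho,\rho',s)$ of $\rho\prec\rho'$ and $s\in\R$, such that
\[
\|w\|:=\max\Big\{\sup|\rho'-\rho|\,|w|,\ \sup_{\rho\prec\rho'}\int|w|\,ds\Big\}<\infty.
\]
For a chain we write $W(\bq)=\prod_{i=1}^nw(\rho^{i-1},\rho^i,a_i-a_{i-1})$.

\noindent\textbf{(iii)} Given a weight and bounded Borel functions $p^\pm$ on $S$, put
\[
\bQ(d\bq)=p^-(\rho^0)\,W(\bq)\,p^+(\rho^n)\,d\bq.
\]
The total variation of $\bQ$ is at most $\|p^-\|_\infty\|p^+\|_\infty e^{\|w\|}$.
\end{notation}

For a bounded Borel function $h$ on $S$, let $m_h(d\rho,da)=\one(a>h(\rho))\,\beta(d\rho)\,da$. We sum over the chains that stay above $h$ and touch it at one or both ends:
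\begin{equation}\label{series}
\begin{aligned}
F^w(h,\rho,\rho')&=\sum_{n\ge1}\int W\prod_{i=1}^{n-1}m_h(d\rho^i,da_i),&&\rho^0=\rho,\ \rho^n=\rho',\\
\psi^w(h,\rho)&=\sum_{n\ge0}\int p^-(\rho^0)\,W\prod_{i=0}^{n-1}m_h(d\rho^i,da_i),&&\rho^n=\rho,\\
\phi^w(h,\rho)&=\sum_{n\ge0}\int W\,p^+(\rho^n)\prod_{i=1}^{n}m_h(d\rho^i,da_i),&&\rho^0=\rho.
\end{aligned}
\end{equation}
In each line, a member that is not integrated has height $a_i=h(\rho^i)$. Adding a constant to $h$ changes none of these functions.

To bound the first series, use $|\rho'-\rho|\le\sum_i|\rho^i-\rho^{i-1}|$. In the $i$-th resulting term, bound the $i$-th factor of $W$ by its supremum and integrate the other increments of the heights. In the other two series integrate all the increments. This gives
\begin{equation}\label{sbound}
|\rho'-\rho||F^w|\le\sum_{n\ge1}\frac{n\|w\|^n}{(n-1)!},\qquad
|\psi^w|\le\|p^-\|_\infty e^{\|w\|},\qquad|\phi^w|\le\|p^+\|_\infty e^{\|w\|}.
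\end{equation}

\begin{lemma}\label{solves}
The triple $(F^w,\psi^w,\phi^w)$ solves \eqref{hier} along every segment $h+\theta k$, $0\le\theta\le1$, of bounded Borel functions.
\end{lemma}

\begin{proof}
Let $G$ be an integrable Borel function on $\R^m$. Consider the orthants $O_\theta=\{a:a_i>h_i+\theta k_i\text{ for all }i\}$, and let $\partial_iO_\theta$ be the face on which $a_i=h_i+\theta k_i$. Then
\begin{equation}\label{orth}
\int_{O_1}G-\int_{O_0}G=-\sum_{i=1}^mk_i\int_0^1\Big(\int_{\partial_iO_\theta}G\Big)d\theta.
\end{equation}
Indeed, for almost every $a$ the function $\theta\mapsto\one(a\in O_\theta)$ jumps exactly when $a$ lies on a single face $\partial_iO_\theta$, and the jump is $-\operatorname{sgn}k_i$. Integrate the sum of the jumps against $G$, and substitute $a_i=h_i+\theta k_i$. The same substitution shows that each term on the right, with absolute values inside, is at most $\int|G|$.

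Adding a constant to $k$, we may assume $k(\rho)=0$. For the first equation we then have $k(\rho')=0$ as well. Thus the heights that are not integrated in \eqref{series} do not depend on $\theta$. Fix the marks and apply \eqref{orth} to the other heights. On the $i$-th face the chain touches $h+\theta k$ at $\sigma=\rho^i$, and the integral factors into the part before $\sigma$ and the part after $\sigma$. Integrating over the marks and summing over $n$ and $i$ gives \eqref{hier}. The sums converge absolutely, because the estimates behind \eqref{sbound} only acquire an extra factor $n$.
\end{proof}

Let $\Gamma\ne\emptyset$ be compact. For almost every chain with $n\ge1$, and every $i$,
\[
a_i\ne\max_{x\in\Gamma}\Big(x\cdot\rho^i-\max_{j\ne i}(x\cdot\rho^j-a_j)\Big).
\]
So, off a null set, every invisible member lies strictly below $g_\bq$ on all of $\Gamma$. We use this fact repeatedly. In particular $R_\Gamma$ is defined almost everywhere.

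\begin{lemma}\label{red}
The image of $\bQ$ under $R_\Gamma$ is the measure on $\Omega(\Gamma)$ with density
\[
\psi^w(h,\rho^0)\prod_{i=1}^nF^w(h,\rho^{i-1},\rho^i)\ \phi^w(h,\rho^n),\qquad h(\sigma)=\max_{x\in\Gamma}\big(x\cdot\sigma-g_\bq(x)\big).
\]
\end{lemma}

\begin{proof}
Up to a null set, a subchain $\bq$ of a chain $\bq'$ equals $R_\Gamma\bq'$ if and only if $\bq\in\Omega(\Gamma)$ and every other member $(\sigma,b)$ of $\bq'$ satisfies $b>h(\sigma)$. Moreover $a_i=h(\rho^i)$ for the members of $\bq$. The other members form $n+2$ possibly empty blocks: one before $\rho^0$, one between each two consecutive marks, and one after $\rho^n$. The density of $\bQ$ is a product over these blocks. Integrating each block and summing over its length gives the series \eqref{series}.
\end{proof}

The following converse of Lemma \ref{solves} is proved in the Appendix, together with Proposition \ref{ext}.

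\begin{proposition}\label{rep}
For every kinetic pair on $\La$ there are a weight $w$ and bounded functions $p^\pm$ such that $(F,\psi,\phi)=(F^w,\psi^w,\phi^w)$ on $\cH(\La)$.
\end{proposition}

The weight need not be nonnegative, even when the pair is admissible.

\section{Proofs of Theorems \ref{main} and \ref{inv}}

Let $\bQ$ be the measure given by Proposition \ref{rep}. Since $g^*\in\cH(\La)$, Lemma \ref{red} says that $\nu:=\nu^{f,\ell,\La}$ is the image of $\bQ$ under $R_\La$. For compact $\Gamma\subset\La$ we have $R_\Gamma R_\La=R_\Gamma$ almost everywhere. Hence $\nu$ and $\bQ$ have the same image under $R_\Gamma$.

\subsection{Proof of Theorem \ref{main}}
\emph{(Step 1)} The measure $\nu$ has finite total variation because $\bQ$ does. Lemma \ref{red} with $\Gamma=\{x\}$ shows that the mark at $x$ has law $\psi\phi\,d\beta=\ell(x,\cdot)\,d\beta$. This proves (i).

If $\La'\subset\La$, then $\cH(\La')\subset\cH(\La)$. Take $x^0\in\La'$. By uniqueness in Proposition \ref{ext}, the triple attached to $\La'$ is the restriction of the triple attached to $\La$. Lemma \ref{red} with $\Gamma=\La'$ gives (ii).

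\medskip\noindent\emph{(Step 2)} Let $\Gamma$ be the range of an increasing path. For a chain, the functions $s\mapsto x(s)\cdot(\rho^i-\rho^{i-1})$ are piecewise linear and nondecreasing. So, up to a null set, $\bq\in\Omega(\Gamma)$ if and only if
\[
a_i-a_{i-1}=x(s_i)\cdot(\rho^i-\rho^{i-1}),\qquad1\le i\le n,
\]
for unique times $0=s_0<s_1<\dots<s_n<s_{n+1}=1$. The mark on $(s_i,s_{i+1})$ is $\rho^i$, and
\[
d(a_i-a_{i-1})=\dot x(s_i)\cdot(\rho^i-\rho^{i-1})\,ds_i.
\]

Let $\rho^{i-1}\preceq\sigma\preceq\rho^i$. The function $x(s)\cdot\sigma-g_\bq(x(s))$ is nondecreasing before $s_i$ and nonincreasing after $s_i$. So on these marks the function $h$ of Lemma \ref{red} equals $h_{x(s_i)}$ plus a constant. No other marks enter $F^w(h,\rho^{i-1},\rho^i)$, which therefore equals $F(x(s_i),\rho^{i-1},\rho^i)$. In the same way,
\[
\psi^w(h,\rho^0)=\psi(x(0),\rho^0),\qquad\phi^w(h,\rho^n)=\phi(x(1),\rho^n).
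\]
By \eqref{gaugedef}, the marks and the jump times have the joint density
\begin{multline*}
\ell(x(0),\rho^0)\prod_{i=1}^n\Big[\dot x(s_i)\cdot(\rho^i-\rho^{i-1})f(x(s_i),\rho^{i-1},\rho^i)\Big]\\
\times\exp\Big(-\sum_{i=0}^n\int_{s_i}^{s_{i+1}}\dot x(s)\cdot A(x(s),\rho^i)\,ds\Big).
\end{multline*}
Since $\dot x\cdot A$ is the total jump rate, this is the law described in (iii).\qed

\subsection{Proof of Theorem \ref{inv}}
\emph{(Step 1)} Let $\Phi_t$ act on chains by $a_i\mapsto a_i-tH(\rho^i)$. This map preserves $d\bq$. It carries $\bQ$ to the measure with the same $p^\pm$ and the weight
\[
w_t(\rho,\rho',s)=w\big(\rho,\rho',s+tH(\rho')-tH(\rho)\big).
\]
A translation of the heights in \eqref{series} gives
\begin{equation}\label{shift}
(F^{w_t},\psi^{w_t},\phi^{w_t})(h)=(F^w,\psi^w,\phi^w)(h+tH).
\end{equation}
Assume $\La'+tB\subset\La$, so that $\cH(\La')+tH\subset\cH(\La)$. By \eqref{hopf}, a member that is strictly below $g_\bq$ on $\La$ is, at time $t$, strictly below $u(\cdot,t)$ on $\La'$. Thus $R_{\La'}\Phi_tR_\La=R_{\La'}\Phi_t$ almost everywhere. By Lemma \ref{red}, the image of $\nu$ under $R_{\La'}\Phi_t$ is given by formula \eqref{nu} on $\La'$, with the triple \eqref{shift}. Taking $\La'=\{x\}$, we see that \eqref{onept} holds for $\nu$ as an identity of signed measures. In particular $\int\psi\phi\,d\beta=1$ at $h_x+tH$.

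Now assume admissibility. The triple $(F,\psi,\phi)(h_x+tH)$ solves \eqref{hier} in the variables $(x,t)$. Its third equation says that $\nabla\log\phi=-A$, where $A$ is computed from the kernel \eqref{ft} and the marks $(\rho,H(\rho))$. The product rule then turns the first two equations into \eqref{kin} and \eqref{fwd}. So $(f_t,\ell_t)$ is a kinetic pair on $\La'$. By uniqueness, its extension to $\cH(\La')$ is \eqref{shift}, up to the harmless factors $c(\rho)$ of Section 1.3. This proves (i).

The same computation justifies Example \ref{ex}(i). For $w\ge0$ take $p^+=1$, and take for $p^-$ the constant that gives $\bQ$ mass one. Then $F^w\ge w(\rho,\rho',h(\rho')-h(\rho))$, $\psi^w>0$ and $\phi^w\ge1$ for all $h$.

\medskip\noindent\emph{(Step 2)} By Step 1, if $\nu\ge0$ then a sample of $\nu$ satisfies \eqref{onept}. Conversely, let $g=\max_i(x\cdot\rho^i-a_i)$ be a random function that satisfies \eqref{onept}, and put
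\[
J(h)=\max_i\big(h(\rho^i)-a_i\big).
\]
Every $h\in\cH(\La)$ has the form $h_x+tH$, with $x=0$, $t=1$ and $B=\La$. Hence the maximizing mark $\rho(h)$ has law $(\psi\phi)(h,\cdot)\,d\beta$. Put $k=h-h_{x^0}$ and $h^\theta=h_{x^0}+\theta k$. Then
\[
J(h)-g(x^0)=J(h^1)-J(h^0)=\int_0^1k(\rho(h^\theta))\,d\theta.
\]
It follows that the mean of $J(h)-g(x^0)$ equals its integral against $\nu$.

Given $x^1,\dots,x^m\in\La$ and $c_0,\dots,c_m\in\R$, choose $h=\max_{0\le j\le m}(h_{x^j}-c_j)$. Then $J(h)=\max_j(g(x^j)-c_j)$. Its right derivative in $c_0$ at $c_0=0$ is
\[
-\one\big(g(x^j)-g(x^0)<c_j\text{ for }1\le j\le m\big).
\]
By dominated convergence, $g-g(x^0)$ has the same finite-dimensional distributions as under $\nu$. These determine a finite signed measure on continuous functions, and $g_\bq-g_\bq(x^0)$ determines $\bq\in\Omega(\La)$. So the law of $g$ is $\nu$, and $\nu\ge0$.\qed

\section{Proof of Theorem \ref{pos}}

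Let $N=N(M,L)$ be as in Proposition \ref{ext}, and set
\[
c=\frac{e^{-2ML}}{2N^2},\qquad\delta'=\delta e^{-2ML}.
\]
We have $|A|\le M$, and $\delta\le1$ because $\int\ell\,d\beta=1$. So $|\rho'-\rho|F$, $\psi$ and $\phi$ are at least $\delta'$ on $\La$. In part (i), let $\e$ be whichever of $r_0$ and $Vr_1$ is assumed to be at most $c\delta$. Then $r_1\le\e$ and $2\e N^2\le\delta'$. In this section the superscripts $\pm$ denote positive and negative parts.

\medskip\noindent\emph{(Step 1)} We show that $F\ge0$. Fix $h\in\cH(\La)$ and $\rho\prec\rho'$, and choose $x$ by \eqref{mvt}. Adding a constant to $h$, we may assume that the convex function $k=h-h_x$ vanishes at $\rho$ and $\rho'$. We claim that for $\rho\prec\sigma\prec\rho'$,
\begin{equation}\label{kplus}
|\rho'-\rho|\,k^+(\sigma)\le2\e\,|\sigma-\rho|\,|\rho'-\sigma|.
\end{equation}
For $\e=r_0$ this follows from \eqref{kbound} below. For $\e=Vr_1$, let $\bar\sigma$ be the point of the segment $[\rho,\rho']$ with $\bar\sigma_1=\sigma_1$. Convexity gives $k(\bar\sigma)\le0$, and \eqref{mvt} gives $k(\sigma)-k(\bar\sigma)\le r_1|\sigma-\bar\sigma|$. With $m=\sigma-\rho$ and $m'=\rho'-\sigma$,
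\[
|\sigma-\bar\sigma|=\frac{|m_1'm-m_1m'|}{\rho_1'-\rho_1}\le\frac{2V|m||m'|}{|\rho'-\rho|}.
\]
This proves \eqref{kplus}.

For real numbers $k,X,Y$ we have
\[
-kXY\ge-k^+|X||Y|-|k|\big(X^-|Y|+|X|Y^-\big).
\]
Put $Z=|\rho'-\rho|F^-$, and integrate the first equation of \eqref{hier} along $h^\theta=h_x+\theta k$. By \eqref{kplus} and \eqref{kbound},
\[
|\rho'-\rho|F(h,\rho,\rho')\ge\delta'-2\e N^2-2LN\int_0^1\!\!\int_{\rho\prec\sigma\prec\rho'}\big[Z(h^\theta,\rho,\sigma)+Z(h^\theta,\sigma,\rho')\big]\beta(d\sigma)\,d\theta.
\]
Since $\delta'\ge2\e N^2$, Lemma \ref{volt} gives $Z=0$.

\medskip\noindent\emph{(Step 2)} To treat $\psi(h,\rho)$, choose $x\in\La$ with the smallest first coordinate. Normalize $k=h-h_x$ by $k(\rho)=0$. If $\sigma\prec\rho$, then for some $x'\in\La$,
\[
k(\sigma)=(x'-x)\cdot(\sigma-\rho)\le r_1|\sigma-\rho|,
\]
because the first coordinates contribute a nonpositive term. Also $|k(\sigma)|\le L|\sigma-\rho|$. As $F\ge0$, the second equation of \eqref{hier} gives
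\[
\psi(h,\rho)\ge\delta'-\e N^2-LN\int_0^1\!\!\int_{\sigma\prec\rho}\psi^-(h^\theta,\sigma)\,\beta(d\sigma)\,d\theta.
\]
Lemma \ref{volt} gives $\psi^-=0$, and then $\psi\ge\delta'/2$. The same argument, with $x$ of largest first coordinate and $\sigma\succ\rho$, gives $\phi\ge\delta'/2$. This proves (i).

\medskip\noindent\emph{(Final Step)} For (ii), cut $\La$ by hyperplanes $\{x_2=\text{const}\}$ into consecutive slabs $\La_1,\dots,\La_m$ of thickness at most $c\delta/(2V)$. Then $Vr_1(\La_j)\le c\delta$, so each $\nu^{f,\ell,\La_j}$ is a probability measure. By Theorem \ref{main}(ii), two consecutive measures have the same restriction to $\Sigma_j=\La_j\cap\La_{j+1}$. Sampling successively from conditional laws, we obtain chains $\bq_j$ with laws $\nu^{f,\ell,\La_j}$ such that
\[
R_{\Sigma_j}\bq_j=R_{\Sigma_j}\bq_{j+1}.
\]
With suitable additive constants, the functions $g_{\bq_j}$ fit together into a continuous function $g$ on $\La$. It is convex on each slab.

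Let $x\in\Sigma_j$ be a point at which the common chain $R_{\Sigma_j}\bq_j$ has only one maximizer. All other members of $\bq_j$ and $\bq_{j+1}$ are strictly lower at $x$, so $g$ is affine near $x$. The marks of a chain have distinct first coordinates. Hence the remaining points of the sets $\Sigma_j$ lie in finitely many affine subspaces of dimension $d-2$. On a segment that avoids these subspaces $g$ is locally convex, and so convex. Such segments are dense, so $g$ is convex on $\La$. Finally, each chord parallel to $e_1$ lies in a slab, where Theorem \ref{main}(iii) applies.\qed

\section{Proofs of Theorems \ref{no} and \ref{conj}}

\subsection{Proof of Theorem \ref{no}}
\emph{(Step 1)} Write $x=(x_1,y)$ with $y\in\R^{d-1}$. Let $b^1,b^2,b^3\in\R^{d-1}$ be unit vectors with sum zero, so that $b^j\cdot b^k=-1/2$ for $j\ne k$. The marks are $\pm e_1$ and
\[
\rho^k=(\alpha_k,b^k),\qquad(\alpha_1,\alpha_2,\alpha_3)=(-\tfrac14,0,\tfrac14).
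\]
For the cone in the statement, $-e_1\prec\rho^k\prec e_1$, and the $\rho^k$ are mutually incomparable. We compute with the counting measure on $S$. Normalizing it multiplies $f$ and $\ell$ by $5$.

Set $\gamma=3/2+\delta$ and, for all $x$,
\[
f(-e_1,\rho^k)=1,\qquad f(\rho^k,e_1)=\gamma,\qquad f(-e_1,e_1)=\delta.
\]
Since $\sum_k\rho^k=0$, we have $A(\rho)=\gamma(e_1-\rho)$ for all five marks. Hence the last term of \eqref{kin} vanishes. The integral in \eqref{kin} is present only for the pair $(-e_1,e_1)$, where it equals $3\gamma\,v\cdot e_1=0$. So $f$ solves \eqref{kin}. Put
\[
\ell(x,-e_1)=\tfrac15e^{-2\gamma x_1},\qquad
\ell(x,\rho^k)=\tfrac15\big(1+\gamma^{-1}\big)e^{\gamma x\cdot(\rho^k-e_1)}-\gamma^{-1}\ell(x,-e_1),
\]
and define $\ell(x,e_1)$ so that the total mass is one. Differentiation gives \eqref{fwd} at $-e_1$ and at $\rho^k$. It then holds at $e_1$, because the right-hand sides sum to zero. As $\delta\to0$, $\ell\to1/5$ uniformly on $\La=[-\delta,\delta]^d$. After normalization, \eqref{bounds} holds with $M=15$ for small $\delta$.

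\medskip\noindent\emph{(Step 2)} Suppose that $g$ is a realization. On $\La$ we have $g(x)=\max_{\rho\in S}(x\cdot\rho-g^*(\rho))$. Thus, up to an additive constant,
\[
g(x_1,y)=\max\Big\{|x_1-z|,\ \max_k\big(\alpha_k(x_1-z)+b^k\cdot y+\xi_k\big)\Big\}
\]
for real random variables $z,\xi_1,\xi_2,\xi_3$. For $|y|\le\delta/2$ and $0\le r\le\delta/2$, consider the event
\[
E(y,r)=\big\{|z|<\delta/3,\ \ \xi_k+b^k\cdot y\le r\text{ for }k=1,2,3\big\}.
\]
This event can be read from the chord over $y$. Indeed, on $E(y,r)$ we have $g(x_1,y)=|x_1-z|$ for $|x_1-z|>4r/3$, so the gradient on that chord starts at $-e_1$ and ends at $e_1$. Almost surely it visits at most one of the $\rho^k$. Hence $E(y,r)$ is, up to a null set, the union of two cases, with $|z|<\delta/3$ in both:
\begin{itemize}
\item There is a single jump from $-e_1$ to $e_1$, at $z$. This has density $\frac25\delta e^{-2\gamma z}\,dz$.
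\item For some $k$ and some $0<R\le r$, the process jumps from $-e_1$ to $\rho^k$ at $z_1=z-R/(1+\alpha_k)$, and then to $e_1$ at $z_2=z+R/(1-\alpha_k)$. This has density
\[
\tfrac15e^{-2\gamma z_1}(1+\alpha_k)\,e^{-\gamma(1-\alpha_k)(z_2-z_1)}\gamma(1-\alpha_k)\,dz_1dz_2=\tfrac25\gamma e^{-2\gamma z}\,dz\,dR.
\]
\end{itemize}
Therefore $\bP(E(y,r))=C(\delta+3\gamma r)$, where $C>0$ does not depend on $y$ or $r$.

\medskip\noindent\emph{(Final Step)} The event $E_k=E(\delta b^k/2,\delta/4)$ requires $\xi_k\le-\delta/4$, and $\xi_j\le\delta/2$ for $j\ne k$. It follows that
\[
E_k\subset E(0,\delta/2),\qquad E_i\cap E_j=E(-\delta b^k/2,0)\quad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
Bonferroni's inequality gives
\[
\delta+\tfrac32\gamma\delta\ \ge\ 3\big(\delta+\tfrac34\gamma\delta\big)-3\delta.
\]
This says that $\gamma\le4/3$, whereas $\gamma>3/2$.\qed

\subsection{Proof of Theorem \ref{conj}}
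Here $\beta$ denotes the measure $dm$ on the graph of $K$. For kernels independent of $x_1$, the kinetic equations in $x_2$ and in $t$ are ordinary differential equations for $f^1$ in the space of bounded functions. Their right-hand sides are bounded quadratic maps. So $f$ and $\Theta_tf$ exist for small $x_2$ and $t$, and uniformly in the marks
\begin{equation}\label{near1}
(\Theta_tf)^1=1+O(x_2+t).
\end{equation}

\noindent\emph{(Step 1)} We recall the definition of $\mu^f$ from [OR, Definition 1.4]. On the bottom side the marks form a Markov process with rates $f^1$. The edge between $\rho\prec\rho'$ moves upward with velocity $\tau=(-[\rho,\rho'],1)$, where $[\rho,\rho']=(\rho_2'-\rho_2)/(\rho_1'-\rho_1)$. Two edges that meet are merged, and new edges may enter through the vertical sides. An edge splits, creating a cell with an intermediate mark $\sigma$, at the rate
\[
\big([\rho,\sigma]-[\sigma,\rho']\big)^+\frac{f^1(\rho,\sigma)f^1(\sigma,\rho')}{f^1(\rho,\rho')}\beta(d\sigma)
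=\big(\tau\cdot(\sigma-\rho)\big)^+\frac{f(\rho,\sigma)f(\sigma,\rho')}{f(\rho,\rho')}\beta(d\sigma).
\]
A cell $(\sigma,b)$ born at $x$ next to $(\rho,a)$ has height $b=a+x\cdot(\sigma-\rho)$. So, with respect to $\beta(d\sigma)\,db$, a jump on the bottom side and a splitting have the respective intensities
\begin{equation}\label{births}
f(\rho,\sigma)\qquad\text{and}\qquad\frac{f(\rho,\sigma)f(\sigma,\rho')}{f(\rho,\rho')}.
\end{equation}

Let $D=\{x:x_2\ge0,\ |x_1|\le3(1-x_2)\}$, and let $\e$ be small. Since $|[\rho,\rho']|\le2$, no edge enters $\e D$ through its slanted sides. Every cell of $\e D$ but the first is therefore created by a jump on the base or by a splitting inside. By \eqref{near1} the rates are bounded. Hence
\begin{equation}\label{few}
\bP(\e D\text{ has at least }2\text{ cells})=O(\e),\qquad\bP(\e D\text{ has at least }5\text{ cells})=O(\e^4).
\end{equation}
These bounds hold under $\mu^f$ and $\mu^{\Theta_tf}$, uniformly in the law of the corner mark.

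\medskip\noindent\emph{(Step 2)} Let $\bar\rho^1,\dots,\bar\rho^4$ be the marks with first coordinates $-\frac23,-\frac13,\frac13,\frac23$. They span a parallelogram with diagonals $\bar\rho^1\bar\rho^4$ and $\bar\rho^2\bar\rho^3$, and $\bar\rho^3$ lies below the first diagonal. Let $y=(0,\frac12)$ and $\bar a_i=y\cdot\bar\rho^i$. In the chain $\bar\bq=(\bar\rho^i,\bar a_i)_i$ all four cells meet at $y$, and the base of $D$ meets the cells $1,3,4$.

Let $D'$ be a small disc around $y$, with closure in the interior of $D$. Let $\mathcal N$ be a small neighborhood of $\bar\bq$ among chains with four members. For $\bq\in\mathcal N$, interpolate the heights linearly on the two diagonals. Let $\kappa(\bq)$ be the value on $\rho^1\rho^4$ minus the value on $\rho^2\rho^3$, at the crossing point. If $\kappa\ne0$, the tessellation has two vertices, both in $D'$, and the base still meets the cells $1,3,4$. There are two possible histories:
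\begin{itemize}
\item If $\kappa>0$, the edge $13$ splits into $12$ and $23$, and then $23$ merges with $34$.
\item If $\kappa<0$, the edges $13$ and $34$ merge into $14$, which then splits into $12$ and $24$.
\end{itemize}
Write $f_{ij}=1/(\rho_1^j-\rho_1^i)$. By \eqref{births}, the leading weights of these histories are
\[
W_+=f_{13}f_{34}\frac{f_{12}f_{23}}{f_{13}},\qquad W_-=f_{13}f_{34}\frac{f_{12}f_{24}}{f_{14}}.
\]
More precisely, let $t=O(\e)$, let $g$ be sampled from $\mu^f$ or from $\mu^{\Theta_tf}$, and let $\lambda$ be the law of the mark at $(-3\e,0)$. Let $U\subset\mathcal N\cap\{\pm\kappa>0\}$ be a Borel set. The probability that $\e^{-1}g(\e\,\cdot)$ is given on $D$ by a chain in $U$ equals
\begin{equation}\label{four}
\e^3\int_UW_\pm\,d\hat\lambda+O(\e^4),\qquad d\hat\lambda=\lambda(d\rho^1)\prod_{i=2}^4\beta(d\rho^i)\,d(a_i-a_1).
\end{equation}
Here we used \eqref{near1}, and the fact that the absence of further births contributes a factor $1+O(\e)$. At $\bar\bq$,
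\[
\frac{W_-}{W_+}=\frac{f_{13}f_{24}}{f_{14}f_{23}}=\frac89.
\]
We shrink $\mathcal N$ so that $W_-\le\frac9{10}W_+$ on it.

\medskip\noindent\emph{(Final Step)} The diagonals of the parallelogram cross at their common midpoint $0$. The mean of $H$ over $\pm\rho$ is $\cosh12\rho_1+\cosh12\rho_2$, which is larger at $\bar\rho^4$ than at $\bar\rho^3$. Thus
\[
\kappa(\Phi_{-s/2}\bar\bq)>0>\kappa(\Phi_{s/2}\bar\bq)\qquad\text{for }s>0.
\]
Let $B$ be a disc centered at $0$ that contains $\nabla H([-1,1]^2)$. Fix a small $s>0$ and an open neighborhood $U$ of $\Phi_{-s/2}\bar\bq$ such that
\[
U\subset\mathcal N\cap\{\kappa>0\},\qquad\Phi_sU\subset\mathcal N\cap\{\kappa<0\},\qquad D'+sB\subset\operatorname{int}D.
\]
Put $t=\e s$. By finite speed of propagation, $u(\cdot,t)$ is given on $\e D'$ by \eqref{hopf}, applied to the restriction of $g$ to $\e D$. The boundary data play no role.

Let $E$ be the event that $\e^{-1}u(\e\,\cdot,t)$ is given on $D'$ by a chain in $\Phi_sU$. If $g$ has at most four cells in $\e D$, then $E$ occurs exactly when $\e^{-1}g(\e\,\cdot)$ is given on $D$ by a chain in $U$. By \eqref{few} and \eqref{four},
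\[
\bP(E)=\e^3\int_UW_+\,d\hat\lambda+O(\e^4),
\]
where $\lambda$ refers to $\mu^f$. Suppose that $u_x(\cdot,t)$ has law $\mu^{\Theta_tf}$, and let $\lambda'$ be the law of its mark at $(-3\e,0)$. The map $\Phi_s$ preserves $\hat\lambda'$ and $W_-$. So the same two estimates give
\[
\bP(E)=\e^3\int_UW_-\,d\hat\lambda'+O(\e^4).
\]
By the first bound in \eqref{few}, both $\lambda$ and $\lambda'$ are within $O(\e)$ of the law of $u_x(\e y,t)$ in total variation. Hence
\[
\frac1{10}\int_UW_+\,d\hat\lambda\le\int_U(W_+-W_-)\,d\hat\lambda=O(\e).
\]
On the bottom side the total jump rate is at most $2$, so $\lambda\ge\frac12e^{-2}\beta$. The left-hand side is therefore bounded below by a positive constant. This is a contradiction for small $\e$.\qed

\begin{remark}\label{diff}
To leading order, the measure \eqref{nu} on $\e D$ gives both histories the same weight $f_{12}f_{23}f_{34}=W_+$. This is how it differs from $\mu^f$, and why it survives the exchange of diagonals.
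\end{remark}

\appendix
\section{The Kinetic Equation}

We first justify the substitution \eqref{gaugedef}.

\begin{lemma}\label{gauge}
For a kinetic pair, the integral of $A(x,\rho)\cdot dx$ around any triangle in $\La$ is zero. The triple \eqref{gaugedef} solves \eqref{hier} on $\La$.
\end{lemma}

\begin{proof}
Parametrize the triangle by $x=\bar x+s_1v^1+s_2v^2$, and put
\[
\omega(m,m')=(v^1\cdot m)(v^2\cdot m')-(v^2\cdot m)(v^1\cdot m').
\]
For $\Delta=\rho'-\rho$, the vector $\tau=(v^1\cdot\Delta)v^2-(v^2\cdot\Delta)v^1$ satisfies $\tau\cdot m=\omega(\Delta,m)$. In particular $\tau\perp\Delta$. Slicing the triangle by the level lines of $\Delta\cdot x$ gives
\[
\oint f(x,\rho,\rho')\,\Delta\cdot dx=-\iint\tau\cdot\nabla f\ ds_1ds_2.
\]
This uses only the integrated form of \eqref{kin}. If $\tau=0$, both sides vanish.

Now integrate in $\rho'$. By \eqref{kin}, $\oint A\cdot dx$ is the integral over the triangle of
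\begin{multline*}
\iint\omega(\rho'-\rho,\sigma-\rho)f(\rho,\sigma)f(\sigma,\rho')\,\beta(d\sigma)\beta(d\rho')\\
+\int\omega\big(\rho'-\rho,A(\rho')\big)f(\rho,\rho')\,\beta(d\rho')-\omega\big(A(\rho),A(\rho)\big).
\end{multline*}
Since $\omega(\rho'-\rho,\sigma-\rho)=\omega(\rho'-\sigma,\sigma-\rho)$, the first integrand is bounded, and the first term equals $\int\omega(A(\sigma),\sigma-\rho)f(\rho,\sigma)\beta(d\sigma)$. It cancels the second term, and the third is zero. Consequently $\nabla\phi=-A\phi$ along every segment, and \eqref{hier} follows from the product rule.
\end{proof}

Let $\operatorname{diam}\La\le L$. By \eqref{mvt}, a difference $k$ of two members of $\cH(\La)$ is $L$-Lipschitz. If $k(\rho)=k(\rho')$, then $|k(\sigma)-k(\rho)|\le L\min(|\sigma-\rho|,|\rho'-\sigma|)$. Hence
\begin{equation}\label{kbound}
|\rho'-\rho|\,|k(\sigma)-k(\rho)|\le2L\,|\sigma-\rho|\,|\rho'-\sigma|.
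\end{equation}

\begin{lemma}\label{volt}
Let $\cH$ be a convex set, $C$ a constant, and $Z(h,\rho,\rho')$ a function with $0\le Z\le\sup Z<\infty$. Suppose that for each $h\in\cH$ and $\rho\prec\rho'$ there is a segment $(h^\theta)$ in $\cH$ such that
\[
Z(h,\rho,\rho')\le C\int_0^1\!\!\int_{\rho\prec\sigma\prec\rho'}\big[Z(h^\theta,\rho,\sigma)+Z(h^\theta,\sigma,\rho')\big]\beta(d\sigma)\,d\theta.
\]
Then $Z=0$. The same holds for a function $Z(h,\rho)$ if the inner integral is replaced with $\int_{\sigma\prec\rho}Z(h^\theta,\sigma)\beta(d\sigma)$, or with $\int_{\sigma\succ\rho}Z(h^\theta,\sigma)\beta(d\sigma)$.
\end{lemma}

\begin{proof}
By induction, $Z\le(2C)^n\beta_n(\rho,\rho')\sup Z$ for all $n$, and $\beta_n\le1/n!$. In the other two cases the same induction gives $Z\le C^n\sup Z/n!$.
\end{proof}

\noindent\textbf{Proof of Propositions \ref{ext} and \ref{rep}.}
\emph{(Step 1)} We begin with uniqueness. Consider two bounded solutions of \eqref{hier} on a convex set $\cH\subset\cH(\La)$, with kernels $F$ and $\tilde F$. Assume that for all $h\in\cH$ and $\rho\prec\rho'$ there is $h'\in\cH$ such that
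\begin{equation}\label{anchor}
h'(\rho')-h'(\rho)=h(\rho')-h(\rho),\qquad F(h',\rho,\rho')=\tilde F(h',\rho,\rho').
\end{equation}
Integrate the first equation of \eqref{hier} from $h'$ to $h$ and subtract. By \eqref{kbound}, Lemma \ref{volt} applies to $Z=|\rho'-\rho||F-\tilde F|$. So $F=\tilde F$. If in addition the functions $\psi$ and $\phi$ of the two solutions agree at one point of $\cH$, the other cases of Lemma \ref{volt} show that they agree on $\cH$. In view of \eqref{mvt}, this proves the uniqueness in Proposition \ref{ext}.

\medskip\noindent\emph{(Step 2)} We construct the weight. The interval $I(\rho,\rho')=\{x\cdot(\rho'-\rho):x\in\La\}$ has length at most $L|\rho'-\rho|$. For $s\in I(\rho,\rho')$ let $\xi=\xi(\rho,\rho',s)$ be the point of least norm in $\{x\in\La:x\cdot(\rho'-\rho)=s\}$. This is a Borel function. We look for a weight that vanishes for $s\notin I(\rho,\rho')$ and satisfies
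\begin{equation}\label{inverse}
F^w(h_\xi,\rho,\rho')=F(\xi,\rho,\rho')\qquad\text{for }s\in I(\rho,\rho').
\end{equation}

Let $T_n(w,\dots,w)(\rho,\rho',s)$ be the $n$-th term of the series on the left, set to zero for $s\notin I(\rho,\rho')$. We regard $T_n$ as an $n$-linear map, with one argument for each factor of $W$. Then $T_1(w)=w$. Put $w_1=F(\xi,\rho,\rho')\one(s\in I(\rho,\rho'))$, and for $m\ge2$,
\[
w_m=-\sum_{n\ge2}\ \sum_{m_1+\dots+m_n=m}T_n(w_{m_1},\dots,w_{m_n}),
\]
where all $m_i\ge1$. We claim that $|\rho'-\rho||w_m|\le c_m\beta_{m-1}(\rho,\rho')$, where
\[
c_1=Me^{2ML},\qquad c_m=\sum_{n\ge2}nL^{n-1}\sum_{m_1+\dots+m_n=m}c_{m_1}\cdots c_{m_n}.
\]
This is clear for $m=1$. The bound for $w_j$ implies $\int|w_j|\,ds\le Lc_j\beta_{j-1}$. The induction step is then the estimate used for \eqref{sbound}, combined with
\[
\int\prod_{i=1}^n\beta_{m_i-1}(\rho^{i-1},\rho^i)\prod_{i=1}^{n-1}\beta(d\rho^i)=\beta_{m-1}(\rho^0,\rho^n).
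\]

The formal series $G(z)=\sum_mc_mz^m$ is the unique solution without constant term of
\[
G=c_1z+\sum_{n\ge2}nL^{n-1}G^n.
\]
By the analytic implicit function theorem it converges near $0$. So $c_m\le C^m$ for some $C=C(M,L)$, and $\sum_mc_m/(m-1)!<\infty$. It follows that $w=\sum_mw_m$ is a weight, with norm bounded in terms of $M$ and $L$. All the sums converge absolutely, so $w+\sum_{n\ge2}T_n(w,\dots,w)=w_1$. This is \eqref{inverse}.

\medskip\noindent\emph{(Final Step)} By \eqref{series}, $\psi^w(h_{x^0},\cdot)=p^-+Up^-$ for a linear operator $U$ with
\[
|Up(\rho)|\le\|w\|e^{\|w\|}\int_{\sigma\prec\rho}|p(\sigma)|\,\beta(d\sigma).
\]
Thus $\|U^n\|\le(\|w\|e^{\|w\|})^n/n!$ on bounded Borel functions, and $1+U$ is invertible. Choose $p^-=(1+U)^{-1}\psi(x^0,\cdot)$. In the same way choose $p^+$ so that $\phi^w(h_{x^0},\cdot)=1$. Both functions are bounded in terms of $M$ and $L$.

By Lemmas \ref{solves} and \ref{gauge}, $(F^w,\psi^w,\phi^w)$ and $(F,\psi,\phi)$ are bounded solutions of \eqref{hier} on $\{h_x:x\in\La\}$. Condition \eqref{anchor} holds by \eqref{inverse}, so by Step 1 they coincide there. The first triple is defined on all of $\cH(\La)$ and satisfies \eqref{sbound}. It is the required extension.\qed

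\end{document}
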